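\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\KMW}{{\mathbf K}^{MW}}
\newcommand{\KM}{{\mathbf K}^{M}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\bpi}{\pi^{\aone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Nis}{\operatorname{Nis}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{defnintro}[thmintro]{Definition}
\theoremstyle{remark}
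\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Homogeneous spaces of split groups in $\aone$-homotopy theory:\\ local triviality, connectivity and cells}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For split reductive groups $H\subset G$, we give a necessary and sufficient condition, in terms of Schubert calculus, for the torsor $G\to G/H$ to be locally trivial. We then determine the $\aone$-connectivity of $G/H$, present its first non-vanishing $\aone$-homotopy sheaf, and construct unstable cell structures. This answers a question of Asok, Hoyois and Wendt for split simply connected groups, including the exceptional cases they singled out.
\end{abstract}

\section{Introduction/Statement of Results}
Let $G$ be a split reductive group over a field $k$ and let $H\subset G$ be a closed split reductive subgroup. Asok, Hoyois and Wendt proved that if $G\to G/H$ is Nisnevich locally trivial, then naive and genuine $\aone$-homotopy classes of maps from a smooth affine scheme to $G/H$ agree \cite[Theorem 2.6]{AHWIII}. They used the Rost invariant to give a sufficient condition for local triviality, and they asked for the $\aone$-connectivity and the first non-vanishing $\aone$-homotopy sheaf of $G/H$ \cite[Lemma 2.9 and Question 2.12]{AHWIII}. The purpose of this paper is to treat both problems by comparing the flag varieties of $H$ and $G$.

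Choose Borel $k$-subgroups $B_H\subset B$ and split maximal tori $T_H\subset T$ of $H$ and $G$ contained in them, and write $\iota:H/B_H\to G/B$ for the induced map.

\begin{defnintro}
The \emph{relative torsion index} $t(G,H)$ is the greatest common divisor of the coefficients of $\iota_*[H/B_H]$ in the Schubert basis of $\CH_*(G/B)$.
\end{defnintro}

\begin{thmintro}
\label{thmintro:trivial}
Suppose that $k$ has characteristic $0$, or that $H$ has no factor of type $E_8$. The following are equivalent:
\begin{enumerate}[noitemsep,topsep=1pt]
\item the torsor $G\to G/H$ is Zariski locally trivial;
\item it is Nisnevich locally trivial;
\item for every field $K\supset k$, the map $H^1(K,H)\to H^1(K,G)$ has trivial kernel;
\item $t(G,H)=1$.
\end{enumerate}
If $k$ has characteristic $0$ and $G$ is semi-simple and simply connected, these conditions hold if and only if $G/H$ is $\aone$-connected.
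\end{thmintro}

For $G=\operatorname{GL}_n$, the integer $t(G,H)$ is Grothendieck's torsion index of $H$, and one recovers his characterization of special groups \cite{Gro}.

To describe higher connectivity, consider the Koszul complex
\[
\Kos(G)=\CH^*(G/B)\otimes\Lambda^*X^*(T).
\]
We grade it by codimension of cycles. Its differential is the $\CH^*(G/B)$-linear derivation sending a character to the first Chern class of the associated line bundle.

\begin{thmintro}
\label{thmintro:conn}
Suppose $k$ is perfect, $G$ and $H$ are semi-simple and simply connected, and $G\to G/H$ is Nisnevich locally trivial.
\begin{enumerate}[noitemsep,topsep=1pt]
\item For $n\geq0$, the space $G/H$ is $\aone$-$n$-connected if and only if
\begin{enumerate}[noitemsep,topsep=1pt]
\item for every prime $p$, the map $\Kos(G)/p\to\Kos(H)/p$ is bijective on cohomology in degrees $<n$ and injective in degree $n$; and
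\item for every real closure $R$ of $k$ and every odd prime $p$, the semi-algebraic cohomology $\tilde H^i((G/H)(R),\Z/p)$ vanishes for $i\leq n$.
\end{enumerate}
\item If $G/H$ is $\aone$-$(n-1)$-connected, $n\geq1$, then $\bpi_n(G/H)$ is the $n$-th homology of the cone of the map of cellular chain complexes $\tilde C(H)\to\tilde C(G)$. It is the cokernel of a morphism between finite sums of Milnor--Witt K-theory sheaves.
\item If $G/H$ is $\aone$-simply connected, then it is $\aone$-weakly equivalent to a cell complex built from the spheres $S^n\wedge\gm^{\wedge j}$, with finitely many cells for each $n$.
\end{enumerate}
\end{thmintro}

Remark~\ref{rem:reductive} reduces the determination of connectivity for arbitrary split reductive groups to this case. The first three rows of the next table are the examples of \cite[Example 2.10]{AHWIII}, for which the question was posed in particular.

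\begin{thmintro}
\label{thmintro:exc}
Over a perfect field, the following quotients of split simply connected groups have the indicated $\aone$-connectivity and first non-vanishing $\aone$-homotopy sheaf.
\[
\begin{array}{c|c|c}
G/H&\text{connectivity}&\text{first sheaf}\\ \hline
F_4/\Spin_9&3&\bpi_4\cong\KMW_4\\
E_6/F_4&3&\bpi_4\cong\KMW_5\\
E_7/E_6&4&\bpi_5\cong\KMW_5\\
E_8/E_7&5&\bpi_6\cong\KMW_6\\
E_6/\Spin_{10}&3&\bpi_4\cong\KMW_4
\end{array}
\]
\end{thmintro}

We build on several earlier ideas. Theorem~\ref{thmintro:trivial} combines a relative form of Grothendieck's argument with the known cases of Serre's question on zero-cycles of degree one; see \cite{Tot04} for that question. Cellular chain complexes are due to Morel and Sawant \cite{MS}, who used them to compute $\bpi_1(G)$. The Koszul complex enters K-cohomology in \cite{EKLV}. Theorem~\ref{thmintro:conn}(1) is an unstable counterpart, for these spaces, of Bachmann's conservativity theorem \cite{Bac}. Cell structures on some homogeneous spaces were studied by Wendt \cite{Wen} and Voelkel \cite{Voe}. Voelkel constructed one on the suspension of $F_4/\Spin_9$ and noted that none was known before suspending; Theorem~\ref{thmintro:conn}(3) supplies one.

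\begin{remintro}
Our answer to \cite[Question 2.12]{AHWIII} is partial in two respects. We do not treat isotropic groups that are not split. Outside Theorem~\ref{thmintro:exc}, we obtain a presentation of the first homotopy sheaf rather than a closed formula. We also do not claim that the cell complexes above are finite.
\end{remintro}

\subsubsection*{Notation/Preliminaries}
Reductive groups are connected, and $Q_n$ is the split smooth affine quadric of dimension $n$; thus $Q_{2n-1}\simeq\A^n\setminus0\simeq S^{n-1}\wedge\gm^{\wedge n}$. From Section~\ref{ss:conn} on, $k$ is perfect, sheaves and their cohomology refer to the Nisnevich topology on smooth $k$-schemes, and $\M,\N$ denote strictly $\aone$-invariant sheaves. For a map $f$ of spaces, $H^i(f,\M)$ is the reduced cohomology of its homotopy cofiber. We use the following results of Morel \cite{Mor}; see also \cite[\S2]{MS}.
\begin{itemize}[noitemsep,topsep=1pt]
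\item Strictly $\aone$-invariant sheaves form an abelian category. It contains $\bpi_i$ for $i\geq2$, and $\bpi_1$ when this is abelian.
\item The contraction $\M\mapsto\M_{-1}$ is exact. For $j\geq1$, the reduced cohomology of $\gm^{\wedge j}$ with coefficients in $\M$ is $\M_{-j}(k)=\Hom(\KMW_j,\M)$, in degree $0$. In particular $\KMW_j$ is projective. For $i,j\geq1$ one has $\Hom(\KMW_i,\KMW_j)=K^{MW}_{j-i}(k)$.
\item For a pointed $\aone$-connected space $\mathscr F$ and $n\geq1$, one has $[S^n\wedge\gm^{\wedge j},\mathscr F]_{\aone}=\bpi_n(\mathscr F)_{-j}(k)$.
\item (Purity) If $Z\subset X$ is a smooth closed pair of codimension $c$, a trivialization of the determinant of the normal bundle gives $H^i_Z(X,\M)\cong H^{i-c}(Z,\M_{-c})$. This is compatible with transverse pullback.
\end{itemize}

\section{Proofs}
\subsection{Local triviality}
\subsubsection*{The index of the generic flag variety}
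The fiber of $G/B_H\to G/H$ over a $K$-point $y$ is $E_y/B_H$, where $E_y$ is the $H$-torsor lying over $y$. The torsors $E_y$ are exactly those in the kernel of $H^1(K,H)\to H^1(K,G)$. A torsor under a split reductive group over a field is trivial if and only if its flag variety has a rational point, since $H^1$ of a split solvable group is trivial.

\begin{lem}
\label{lem:index}
Every $E_y/B_H$ carries a zero-cycle of degree $t(G,H)$. If $y$ is the generic point of $G/H$, then $t(G,H)$ divides the degree of every zero-cycle on $E_y/B_H$.
\end{lem}

\begin{proof}
Put $d=\dim H/B_H$. By Poincar\'e duality for Schubert classes, the integers $\deg\iota^*a$, for $a\in\CH^d(G/B)$, form the ideal generated by $t(G,H)$. The map $G/B_H\to G/H$ is smooth and proper with connected base. The pullback of $a$ to $G/B_H$ therefore has degree $\deg\iota^*a$ on every fiber, which proves the first assertion.

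The map $G/B_H\to G/B$ is Zariski locally trivial. Its fiber $B/B_H$ is a homogeneous space of a split solvable group, hence a product of copies of $\aone$ and $\gm$. By noetherian induction and the localization sequence, $\CH^d(G/B)\to\CH^d(G/B_H)$ is surjective. Restriction from $G/B_H$ to its generic fiber over $G/H$ is also surjective on Chow groups, and the second assertion follows.
\end{proof}

The next statement is known; we recall the argument.

\begin{lem}
\label{lem:serre}
Let $S$ be a split simple adjoint group over a field $K$, not of type $E_8$. An $S$-torsor whose flag variety has a zero-cycle of degree $1$ is trivial.
\end{lem}

\begin{proof}
The torsor becomes trivial over finite extensions $K_i$ of $K$ whose degrees have greatest common divisor $1$. The obstruction to lifting it to the simply connected cover $\tilde S$ lies in a product of Brauer groups, so it vanishes by restriction and corestriction. Choose a lift $\tilde E$. It has the same flag variety, so it is trivial over each $K_i$.

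In types $A$ and $C$, every $\tilde S$-torsor is trivial. In types $B$ and $D$, the quadratic form attached to $\tilde E$ splits over an extension of odd degree. It is then split by Springer's theorem \cite[Corollary 18.5]{EKM}, so the flag variety has a $K$-point. In the remaining types, the Rost invariant of $\tilde E$ vanishes by restriction and corestriction, and that invariant has trivial kernel \cite[Theorems 0.1 and 0.5]{Gar}.
\end{proof}

\subsubsection*{The criterion}
\begin{proof}[Proof of Theorem~\ref{thmintro:trivial}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Condition (3) makes $G\to G/H$ generically trivial. This implies (1) by the Grothendieck--Serre conjecture in equal characteristic \cite{FP,Pan}, and it implies (4) by Lemma~\ref{lem:index}.

Assume (4), and let $E$ be an $H$-torsor over $K$ inducing the trivial $G$-torsor. The variety $E/B_H$ is the product of the flag varieties of the torsors induced under the simple factors of the adjoint group of $H$. By Lemma~\ref{lem:index}, each of these has a zero-cycle of degree $1$. By Lemma~\ref{lem:serre}, it remains to treat a factor $S$ of type $E_8$, in characteristic $0$. Write $H=S\times H'$. The map $S\to G$ lifts to the simply connected cover $\prod_j\tilde G_j$ of the derived group of $G$, where the $\tilde G_j$ are almost simple.

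We claim that $S\to\tilde G_j$ is non-trivial for some $\tilde G_j$ of type $E_8$. If not, then by dimension every non-trivial component has a classical target. Torsors under split simply connected classical groups are split by extensions of $2$-power degree. Since $5$ divides the torsion index of $E_8$, there is an $S$-torsor over some extension of $k$ all of whose finite splitting fields have degree divisible by $5$ \cite{Gro,Tot05}. After an extension of $2$-power degree it retains this property and induces the trivial $G$-torsor. This contradicts Lemma~\ref{lem:index}, proving the claim.

For such $j$, the group $\tilde G_j$ is a direct factor of $G$, and $S\to\tilde G_j$ is an isomorphism. The image of $H'$ in $\tilde G_j$ is central, hence trivial. The $S$-torsor induced by $E$ is thus induced from the trivial $G$-torsor. This proves (3).

Finally, suppose $k$ has characteristic $0$ and $G$ is semi-simple and simply connected. Over local rings $G$ is generated by root subgroups, so it is $\aone$-connected. Under (2), the map $G\to G/H$ is an epimorphism of Nisnevich sheaves, so $G/H$ is $\aone$-connected. Conversely, the Nisnevich sheaf associated with $U\mapsto H^1_{\text{\'et}}(U,H)$ is $\aone$-invariant: by \cite{EKW} this holds whenever torsors on affine lines over fields are constant, which is the case by \cite{RR}. If $G/H$ is $\aone$-connected, its classifying map to this sheaf is constant, and this is (2).
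\end{proof}

\subsection{Connectivity and cell structures}
\label{ss:conn}
Until Remark~\ref{rem:reductive}, the pair $(G,H)$ is as in Theorem~\ref{thmintro:conn}. Then $H$, $G$ and $G/H$ are $\aone$-connected, and there is an $\aone$-fiber sequence
\begin{equation}
\label{eq:fiber}
H\longrightarrow G\longrightarrow G/H\longrightarrow B_{\Nis}H\longrightarrow B_{\Nis}G;
\end{equation}
see \cite[Theorem 2.3.3]{AWW}, or \cite{AHWII,AHWIII}. In particular $\bpi_1(G/H)$ is a quotient of $\bpi_1(G)$, and is abelian.

\subsubsection*{The Hurewicz theorem and finite presentations}
\begin{lem}
\label{lem:hurewicz}
Let $f$ be the map $*\to G/H$, the map $H\to G$, or a pointed map between $\aone$-simply connected spaces, and let $n\geq1$. The relative homotopy sheaves $\bpi_i(f)$ vanish for $i<n$ if and only if $H^i(f,\M)=0$ for all $\M$ and all $i<n$. In that case, $H^n(f,\M)\cong\Hom(\bpi_n(f),\M)$ naturally in $\M$. For the first two maps, $\bpi_i(f)=\bpi_i(G/H)$.
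\end{lem}

\begin{proof}
The last assertion follows from \eqref{eq:fiber}. In each case the fundamental sheaf of the source acts trivially on $\bpi_i(f)$; for $H\to G$, this is because the map of pairs $(G,H)\to(G/H,*)$ induces an isomorphism on these sheaves. Thus all $\bpi_i(f)$ are abelian and strictly $\aone$-invariant. Replace $f$ by its $\aone$-localization, which does not change $H^*(f,\M)$. The relative Hurewicz theorem, applied on stalks, identifies the first non-zero relative homotopy sheaf with the first non-zero relative homology sheaf. The assertions follow from the universal coefficient spectral sequence.
\end{proof}

Let $\mathcal P$ be the category of finite sums of the sheaves $\KMW_j$, $j\geq1$. In the $\aone$-derived category, let $\mathcal T$ be the triangulated subcategory generated by the reduced chain complexes $\tilde\Z(\gm^{\wedge j})$, $j\geq1$. It is closed under tensor products. A \emph{model} of $Z\in\mathcal T$ is a map $Z\to C$, with $C$ a bounded complex in $\mathcal P$, such that for every bounded complex $K$ of strictly $\aone$-invariant sheaves, maps $Z\to K$ correspond bijectively to homotopy classes of chain maps $C\to K$.

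\begin{lem}
\label{lem:model}
Every $Z\in\mathcal T$ has a model $C$. If $H^i(Z,\M)=0$ for all $\M$ and all $i<n$, then $H^n(Z,\M)=\Hom(H_n(C),\M)$, and $H_n(C)$ is the cokernel of a morphism in $\mathcal P$.
\end{lem}

\begin{proof}
The sheaf $\KMW_j$ is a model of $\tilde\Z(\gm^{\wedge j})$. A map between objects with models induces a chain map between the models, unique up to homotopy. By the five lemma, its cone is a model of the cone. This proves existence.

Under the vanishing hypothesis, taking $\M$ to be the lowest non-zero homology sheaf of $C$ shows that $C$ is exact in degrees $<n$. The formula for $H^n$ follows. Since the terms of $C$ are projective, the cycles in degree $n$ are the image of an idempotent $e$ of $C_n$. Then $H_n(C)$ is the cokernel of $(d,1-e):C_{n+1}\oplus C_n\to C_n$.
\end{proof}

Let $B^-$ be the opposite Borel subgroup, and let $\Omega_i\subset G$ be the open union of the double cosets $B^-wB$ with $\ell(w)\leq i$. Then $\Omega_0\simeq T$. By homotopy purity, $\Omega_i/\Omega_{i-1}$ is a finite wedge of copies of $S^i\wedge\gm^{\wedge i}\wedge T_+$. Hence $\tilde\Z(G)\in\mathcal T$. The model given by this filtration is the reduced cellular chain complex $\tilde C(G)$ of \cite{MS}. The same applies to $H$, and we obtain a chain map $\tilde C(H)\to\tilde C(G)$.

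\begin{proof}[Proof of Theorem~\ref{thmintro:conn}(2)]
Apply Lemma~\ref{lem:model} to the cone of $\tilde\Z(H)\to\tilde\Z(G)$, and compare with Lemma~\ref{lem:hurewicz}.
\end{proof}

\subsubsection*{Detecting non-zero sheaves}
For a prime $p$, an integer $j\geq1$ and a real closure $R$ of $k$, define
\[
\M_{j,p}(U)=(\KM_j/p)(U_{\bar k}),\qquad \M_{R,p}(U)=H^0(U(R),\Z/p).
\]
Their cohomology groups are $H^*(U_{\bar k},\KM_j/p)$ and $H^*(U(R),\Z/p)$ respectively; for the latter see \cite[\S19]{Sch}. Both sheaves are strictly $\aone$-invariant. The next lemma rests on the description of the maximal homogeneous ideals of $K^{MW}_*(k)$, which is part of Thornton's classification \cite{Tho}; we include the short argument needed here.

\begin{lem}
\label{lem:nakayama}
Let $\varphi:P'\to P$ be a morphism in $\mathcal P$ with non-zero cokernel. Then this cokernel has a non-zero map to some $\M_{j,p}$, or to some $\M_{R,p}$ with $p$ odd.
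\end{lem}

\begin{proof}
The morphism $\varphi$ is a matrix of homogeneous elements of $A=K^{MW}_*(k)$, so it defines a map of finitely generated graded free $A$-modules. This map is not surjective, since otherwise it would split, and so would $\varphi$. The ring $A$ is graded commutative up to central units. The cokernel therefore surjects onto a shift of a quotient ring $D$ of $A$ in which every non-zero homogeneous element is invertible.

Suppose $\eta=0$ in $D$. Then $D$ is a quotient of $K^M_*(k)$. It has no elements of negative degree, hence none of positive degree, and so $D=\Z/p$. We obtain, for some $j$, a non-zero $\Z/p$-linear combination of the projections from $P$ to its summands $\KMW_j$ which kills $\varphi$ after reduction to $D$. It defines a non-zero map $P\to\M_{j,p}$. The group $\Hom(\KMW_i,\M_{j,p})=K^M_{j-i}(\bar k)/p$ vanishes for $i\neq j$ and is $\Z/p$ for $i=j$, so this map kills $\varphi$.

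Suppose instead that $\eta$ is invertible in $D$. Then $D_0$ is a field and a quotient of the Witt ring $W(k)$. As $D_1\neq0$, some symbol $[u]$ is non-zero in $D$, and hence so is $\langle u\rangle-1=\eta[u]$. The kernel of $W(k)\to D_0$ is thus not the fundamental ideal. By the classification of prime ideals of $W(k)$ \cite[\S31]{EKM}, it is the kernel of the signature modulo an odd prime $p$ at some ordering. Let $R$ be the corresponding real closure.

There is a morphism of sheaves of rings $s:\KMW_*\to\M_{R,p}$ sending $\eta$ to $-2$ and $[u]$ to the characteristic function of $\{u<0\}$. On $A$, it is the composite of $A\to D=(\Z/p)[\eta^{\pm1}]$ with evaluation at $\eta=-2$. Graded $D$-modules are free, so the matrix $s(\varphi)$ is not surjective. A non-zero row vector annihilating it defines the required map $P\to\M_{R,p}$.
\end{proof}

\begin{lem}[{cf.\ \cite[\S3]{EKLV}}]
\label{lem:koszul}
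There is an isomorphism $\bigoplus_{j\geq0}H^i(G_{\bar k},\KM_j/p)\cong H^i(\Kos(G)/p)$, compatible with restriction to $H$.
\end{lem}

\begin{proof}
Work over $\bar k$. The map $f:G\to G/B$ is locally trivial, with fiber the product of $T$ and an affine space. Hence the higher direct images of $\KM_j/p$ vanish. Locally on $G/B$, a character of $T$ defines a unit on $G$, up to units of the base. Filter $f_*(\KM_j/p)$ by the number of such units occurring in a symbol. The graded pieces are $\KM_{j-r}/p\otimes\Lambda^rX^*(T)$.

Since $G/B$ is cellular, $H^i(G/B,\KM_m/p)=\CH^i(G/B)\otimes K^M_{m-i}(\bar k)/p$, which vanishes unless $i=m$. The spectral sequence of the filtration therefore reduces to a complex with terms $\CH^i(G/B)/p\otimes\Lambda^{j-i}X^*(T)$. For $j=1$ its differential is the first Chern class, and by multiplicativity it is the Koszul differential in general. All of this is natural in $(G,B,T)$.
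\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:conn}(1)]
By Lemma~\ref{lem:koszul}, condition (a) says that $H^i(H\to G,\M_{j,p})=0$ for $i\leq n$ and all $j,p$. Condition (b) says that $\tilde H^i(G/H,\M_{R,p})=0$ for $i\leq n$. Both are necessary by Lemma~\ref{lem:hurewicz}. Conversely, suppose the first non-zero sheaf $\bpi_m(G/H)$ occurs in a degree $m\leq n$. By Theorem~\ref{thmintro:conn}(2) and Lemma~\ref{lem:nakayama}, it maps non-trivially to one of the test sheaves. By Lemma~\ref{lem:hurewicz}, one of the two conditions fails.
\end{proof}

\subsubsection*{Attaching cells}
\begin{proof}[Proof of Theorem~\ref{thmintro:conn}(3)]
By local triviality, $X=G/H$ is the homotopy colimit of the simplicial scheme $G\times H^\bullet$. Its skeleta satisfy $X_0=G$ and $X_r/X_{r-1}\simeq S^r\wedge G_+\wedge H^{\wedge r}$. Thus $\tilde\Z(X_r)\in\mathcal T$, and $H^i(X_r\to X,\M)=0$ for $i\leq r$.

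For $n\geq2$, we construct a finite $\aone$-simply connected cell complex $\mathscr Y$ and a map $f:\mathscr Y\to X$ with $\bpi_i(f)=0$ for $i<n$. For $n=2$ take a point. Given $f$, the object $\tilde\Z(\mathscr Y)$ is compact, so its map to $\tilde\Z(X)$ factors through $\tilde\Z(X_r)$ for some $r\geq n+2$. The cone of $\tilde\Z(\mathscr Y)\to\tilde\Z(X_r)$ lies in $\mathcal T$ and computes $H^i(f,\M)$ for $i\leq n$. Lemmas~\ref{lem:hurewicz} and \ref{lem:model} give an epimorphism $P\to\bpi_n(f)$ with $P\in\mathcal P$.

The $\aone$-homotopy fiber $\mathscr F$ of $f$ is $\aone$-connected. Each summand $\KMW_j$ of $P$ therefore gives a map $S^{n-1}\wedge\gm^{\wedge j}\to\mathscr F$, that is, a map to $\mathscr Y$ with a null-homotopy in $X$. Attach the corresponding cells, and let $f':\mathscr Y'\to X$ be the extension of $f$. Then $\mathscr Y'$ is $\aone$-simply connected, $H^i(f',\M)=0$ for $i<n$, and
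\[
H^n(f',\M)=\ker\bigl(\Hom(\bpi_n(f),\M)\to\Hom(P,\M)\bigr)=0.
\]
Hence $\bpi_i(f')=0$ for $i\leq n$. The colimit of these complexes maps to $X$ by an isomorphism on all $\aone$-homotopy sheaves, and so by an $\aone$-weak equivalence.
\end{proof}

\begin{rem}
\label{rem:reductive}
Suppose $H\subset G$ are split reductive groups with $G\to G/H$ locally trivial. Let $\tilde G$ be the simply connected cover of the derived group, $\tilde T$ its torus, and $\pi_1(G)=X_*(T)/X_*(\tilde T)$. The sheaf cokernel of $\tilde G\to G$ is that of $\tilde T\to T$, namely $\pi_1(G)\otimes\gm$. This sheaf is $\aone$-invariant and $\tilde G$ is $\aone$-connected, so it is $\bpi_0(G)$. Its contraction is $\pi_1(G)$. The sequence \eqref{eq:fiber} is still an $\aone$-fiber sequence, and there are three cases.

If $\pi_1(H)\to\pi_1(G)$ has cokernel $\Gamma\neq0$, then $\bpi_0(G/H)=\Gamma\otimes\gm$ is non-trivial. If it is surjective but not injective, then $G/H$ is $\aone$-connected but not $\aone$-simply connected. If it is bijective, then the quotient stacks $[H/\tilde H]=[T_H/\tilde T_H]$ and $[G/\tilde G]=[T/\tilde T]$ agree. Hence $G/H\cong\tilde G/\tilde H$, and Theorem~\ref{thmintro:conn} applies: the flag bundles of the two pairs coincide, so local triviality is inherited.
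\end{rem}

\subsection{Exceptional homogeneous spaces}
\subsubsection*{Levi subgroups}
For $m\geq2$, let $Z_m$ be the variety of non-zero $(x,y)\in\A^m\times\A^m$ with $\sum x_iy_i=0$. Let $g:\A^m\setminus0\to Z_m$ be the inclusion of $\{y=0\}$.

\begin{lem}
\label{lem:cone}
We have $H^i(g,\M)=0$ for $i<m-1$, and $H^{m-1}(g,\M)\cong\M_{1-m}(k)$. Moreover, $\tilde H^i(Z_m,\M)=0$ for $i<m-1$.
\end{lem}

\begin{proof}
The open subset $\{x\neq0\}$ is a vector bundle with zero section $g$. Its complement is a copy of $\A^m\setminus0$ of codimension $m-1$, on which every line bundle is trivial. By purity, $H^i(g,\M)\cong H^{i-m+1}(\A^m\setminus0,\M_{1-m})$. All assertions follow, as the reduced cohomology of $\A^m\setminus0$ is concentrated in degree $m-1$.
\end{proof}

\begin{prop}
\label{prop:levi}
Let $n\in\{6,7,8\}$, and put $E_5=\Spin_{10}$. Then $E_n/E_{n-1}$ is $\aone$-$(n-3)$-connected, and $\bpi_{n-2}(E_n/E_{n-1})\cong\KMW_{n-2}$.
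\end{prop}

\begin{proof}
Number the simple roots of $G=E_n$ so that $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_n$ form a chain and $\alpha_2$ is joined to $\alpha_4$. Let $P$ be the maximal parabolic subgroup attached to $\alpha_n$. Put $P'=E_{n-1}\ltimes R_u(P)$ and $X=G/P'$, a $\gm$-torsor over $G/P$. Since $G\to G/P$ is Zariski locally trivial and $P=P'\rtimes\gm$, the torsors $G\to X$ and $G\to G/E_{n-1}$ are Zariski locally trivial. The map $G/E_{n-1}\to X$ is a locally trivial bundle of affine spaces, hence an $\aone$-weak equivalence.

Stratify $X$ by the subvarieties $X^w=B^-wP/P'$, where $w$ runs over the minimal coset representatives $W^P$. Each is the product of $\gm$ and an affine space, and has codimension $\ell(w)$. By purity, $H^*(X,\M)$ is computed by a complex $C^*(X)$ with
\[
C^i(X)=\bigoplus_{\ell(w)=i}H^0(X^w,\M_{-i}).
\]

For a set $J$ of simple roots containing $\alpha_n$, let $G_J$ be the derived group of the corresponding Levi subgroup, and let $X_J\subset X$ be the $G_J$-orbit of the base point. The strata of $X_J$ are the intersections $X_J\cap X^w$ with $w\in W_J\cap W^P$. These intersections are transverse, because for such $w$ the Schubert cell $BwP/P$ lies in $G_JP/P$ and is transverse to $B^-wP/P$. The inclusion $X_J\cap X^w\to X^w$ is an $\aone$-weak equivalence, since both sides retract onto the fiber $\gm$ over $w$. Thus $C^*(X)\to C^*(X_J)$ is the projection onto the summands with $w\in W_J$.

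Let $I$ omit only $\alpha_1$, and let $J$ omit only $\alpha_2$. The map
\[
C^*(X)\longrightarrow C':=C^*(X_I)\times_{C^*(X_{I\cap J})}C^*(X_J)
\]
is surjective, and its kernel consists of the summands with $w\notin W_I\cup W_J$. Every reduced word for a non-trivial $w\in W^P$ ends in the reflection $s_{\alpha_n}$. The simple roots occurring in $w$ therefore form a connected diagram containing $\alpha_n$. If they include $\alpha_1$ and $\alpha_2$, they include all $n$ simple roots, and $\ell(w)\geq n$. Hence $H^i(X,\M)=H^i(C')$ for $i\leq n-2$.

The sets $I$, $J$ and $I\cap J$ have types $D_{n-1}$, $A_{n-1}$ and $A_{n-2}$. Accordingly $X_J\cong\A^n\setminus0$, and $X_{I\cap J}\to X_I$ is the map $g$ above with $m=n-1$. The kernel of the surjection $C'\to C^*(X_J)$ computes $H^*(g,\M)$, and $\tilde H^i(X_J,\M)=0$ for $i\leq n-2$. It follows that $\tilde H^i(X,\M)\cong H^i(g,\M)$ for $i\leq n-2$. By Lemma~\ref{lem:cone}, this group vanishes for $i<n-2$ and is $\Hom(\KMW_{n-2},\M)$ for $i=n-2$. Now apply Lemma~\ref{lem:hurewicz}.
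\end{proof}

\subsubsection*{The Albert algebra}
In coordinates $\xi_1,\xi_2,\xi_3$ (scalars) and $x_1,x_2,x_3$ (split octonions, with norm $\nu$ and trace $\tau$), the norm of the split Albert algebra is
\[
N=\xi_1\xi_2\xi_3-\sum_i\xi_i\nu(x_i)+\tau(x_1x_2x_3).
\]
We use the following standard facts; see \cite{GPR}. The quotient $E_6/F_4$ is the hypersurface $X=\{N=1\}$. A subgroup $\Spin_{10}\subset E_6$ fixes $\xi_1$, acts linearly on $(x_2,x_3)$, and acts on $v=(\xi_2,\xi_3,x_1)$ by the vector representation for the form $q(v)=\xi_2\xi_3-\nu(x_1)$. For the analogous subgroup fixing $\xi_3$, the stabilizer of the identity element is $\Spin_9\subset F_4$, and the orbit is
\[
Q_9=\{\xi_3=1,\ x_1=x_2=0,\ \xi_1\xi_2-\nu(x_3)=1\}\subset X.
\]
The torsors attached to $\Spin_9\subset\Spin_{10}$, $\Spin_9\subset F_4$ and $F_4\subset E_6$ are Nisnevich locally trivial by \cite[Lemma 2.9 and Example 2.10]{AHWIII}.

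\begin{prop}
\label{prop:albert}
The $\aone$-homotopy fiber of $Q_9\to E_6/F_4$ is $\aone$-$6$-connected.
\end{prop}

\begin{proof}
Since $N$ vanishes when $v=0$, the coordinate $v$ defines a map $f:X\to V=\A^{10}\setminus0$. Let $Z\cong Z_5$ be the divisor $\{q=0\}$ in $V$, and let $f_Z:f^{-1}(Z)\to Z$ be the restriction of $f$. Over $V\setminus Z$ we can solve for $\xi_1$, so there $f$ is a trivial $\A^{16}$-bundle.

The variety $Z$ is the $\Spin_{10}$-orbit of $v_0=(0,1,0)$. The stabilizer $P'$ of $v_0$ is the semi-direct product of $\Spin_8$ and a vector group, and $\Spin_{10}\to Z$ is Zariski locally trivial. The fiber $f^{-1}(v_0)=\{-\nu(x_3)=1\}$ is $Q_7\times\A^9$. Thus $f^{-1}(Z)$ is a smooth divisor in $X$, and $f_Z$ is a Zariski locally trivial bundle with this fiber and structure group $P'$. Sections of $P'$ are locally products of root elements, so they act trivially on the cohomology sheaves of the fiber. As $Q_7\simeq S^3\wedge\gm^{\wedge4}$, the only non-zero direct images of a sheaf $\N$ under $f_Z$ are $\N$ in degree $0$ and $\N_{-4}$ in degree $3$. Purity along the two divisors now gives
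\begin{equation}
\label{eq:albert}
H^i(f,\M)\cong H^{i-1}(f_Z,\M_{-1})\cong H^{i-5}(Z,\M_{-5}).
\end{equation}

The line $L=\{(\lambda,1,0)\}\subset V$ meets $Z$ only at $v_0$, and transversally. Its preimage is
\[
f^{-1}(L)=\{\lambda(\xi_1-\nu(x_2))-\nu(x_3)=1\}\cong Q_9\times\A^8,
\]
and the slice $x_2=0$ is the orbit $Q_9$ above. The isomorphisms \eqref{eq:albert} are compatible with restriction to $f_L:f^{-1}(L)\to L$, for which $Z$ is replaced by the point $v_0$. By Lemma~\ref{lem:cone}, the map $H^i(f,\M)\to H^i(f_L,\M)$ is bijective for $i\leq8$.

Both $V$ and $L$ have trivial reduced cohomology in degrees $\leq8$. Therefore $\tilde H^i(X,\M)\to\tilde H^i(Q_9,\M)$ is bijective for $i\leq7$. By Lemma~\ref{lem:hurewicz}, $X$ is $\aone$-simply connected. The same lemma, applied to $Q_9\to X$, shows that the relative homotopy sheaves of this map vanish in degrees $\leq7$.
\end{proof}

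\begin{proof}[Proof of Theorem~\ref{thmintro:exc}]
Proposition~\ref{prop:levi} gives the last three rows. Since $Q_9\simeq S^4\wedge\gm^{\wedge5}$, Proposition~\ref{prop:albert} gives the second. For the first, apply $B_{\Nis}$ to the square of inclusions
\[
\begin{array}{ccc}
\Spin_9&\longrightarrow&\Spin_{10}\\
\downarrow&&\downarrow\\
F_4&\longrightarrow&E_6,
\end{array}
\]
and compute the total $\aone$-homotopy fiber in the two possible orders, using \eqref{eq:fiber}. We find that $F_4/\Spin_9\to E_6/\Spin_{10}$ has the same $\aone$-homotopy fiber as $Q_9\to E_6/F_4$. It is therefore an isomorphism on $\bpi_i$ for $i\leq6$, and the first row follows from the last.
\end{proof}

\subsubsection*{Reduction of structure group}
\begin{cor}
Let $G/H$ be one of the spaces in Theorem~\ref{thmintro:exc}, with first non-vanishing sheaf $\bpi_m$. Let $U$ be a smooth affine $k$-scheme of dimension $d$, and let $\mathscr E$ be a Nisnevich locally trivial $G$-torsor on $U$. If $d\leq m$, then $\mathscr E$ is induced from a Nisnevich locally trivial $H$-torsor. If $d=m+1$, this holds if and only if a single obstruction in $H^{m+1}(U,\bpi_m(G/H))$ vanishes.
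\end{cor}

\begin{proof}
By affine representability \cite[Theorem 2.5]{AHWIII}, the problem is to lift a map $U\to B_{\Nis}G$ to $B_{\Nis}H$ in the $\aone$-homotopy category. The space $B_{\Nis}G$ is $\aone$-simply connected. The successive obstructions in the Moore--Postnikov tower therefore lie in the untwisted groups $H^{i+1}(U,\bpi_i(G/H))$, which vanish for $i<m$ and for $i\geq d$.
\end{proof}

For instance, on a smooth affine fivefold, the only obstruction to reducing a Nisnevich locally trivial $E_6$-torsor to $F_4$ is a class in the Chow--Witt group $H^5(U,\KMW_5)$.

\end{document}
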